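\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\HD}{HD}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\w}{\omega}

\begin{document}

\title[Carleson measure estimates and corona decompositions]
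{Carleson measure estimates and corona decompositions without connectivity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\ree$, $n\ge2$, be a corkscrew open set whose boundary is Ahlfors-David regular, and let $L$ be a real elliptic operator in divergence form. Cao, Hidalgo-Palencia, and Martell proved that partial Carleson measure estimates for bounded solutions are equivalent to each of three corona conditions, two on the elliptic measure and one on the Green function. We give a short proof of this theorem from the basic estimates for elliptic measure and the Green function. The corona decomposition is built by stopping first at low density only, and then applying the maximal theorem to a single measure. The converse rests on an explicit Lipschitz cut-off, which varies on a bounded number of scales in each non-tangential cone. No sawtooth domains are needed.
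\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}\label{sec:intro}

By the theorem of F. and M. Riesz \cite{RR}, harmonic measure is absolutely continuous with respect to arclength in a simply connected planar domain with rectifiable boundary. Bishop and Jones \cite{BJ} showed that the topological hypothesis cannot simply be dropped. The quantitative theory shows the same division. In $1$-sided chord-arc domains, which are quantitatively connected, the elliptic measure of a real operator is an $A_\infty$ weight exactly when bounded solutions satisfy Carleson measure estimates \cite{CHMT}. In the complement of a uniformly rectifiable set, on the other hand, bounded harmonic functions always satisfy these estimates \cite{HMM}, although absolute continuity may fail.

What remains of the $A_\infty$ property is a corona decomposition. The dyadic cubes of the boundary are sorted into trees, and on each tree the elliptic measure, with a pole that depends on the tree, is comparable to a multiple of surface measure. This structure underlies the work of Hofmann, Le, Martell, and Nystr\"om \cite{HLMN}. Garnett, Mourgoglou, and Tolsa \cite{GMT} derived it from Carleson measure estimates for the Laplacian. Their argument has been adapted to variable coefficients \cite{AGMT}, to boundaries that are not Ahlfors-David regular \cite{Ga}, and recently to the heat equation \cite{BHHW}. For arbitrary real elliptic operators, Cao, Hidalgo-Palencia, and Martell \cite[Theorem~1.1]{CHM} obtained the following characterization, which is the basis of their perturbation theory in sets without connectivity.

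\begin{theorem}\label{thm:main}
Let $\Omega\subset\ree$, $n\ge2$, be an open set that satisfies the corkscrew condition and has Ahlfors-David regular boundary. Let $L=-\operatorname{div}(A\nabla)$ be a real uniformly elliptic operator, possibly non-symmetric, with elliptic measure $\w_L$ and Green function $G_L$. There is $\tau_0\in(0,\frac12)$, depending only on $n$, Ahlfors-David regularity, and ellipticity, for which the following are equivalent (see Definitions~\ref{def:corona} and~\ref{def:CME}):
\begin{itemize}
\item[(a)] $\w_L$ admits a strong corona decomposition.
\item[(b)] $\w_L$ admits a corona decomposition.
\item[(c)] $G_L$ is comparable to the distance to the boundary in the corona sense.
\item[(d)] $L$ satisfies partial/weak Carleson measure estimates with some parameter $\tau\in(0,\tau_0)$.
\end{itemize}
If they hold, then the estimates in \textup{(d)} hold for every $\tau\in(0,\frac12)$.
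\end{theorem}

The purpose of this paper is to give a simpler proof. We keep the general plan of \cite{CHM}, which goes from elliptic measure to the Green function, then to Carleson measure estimates, and back. Each of the three steps is carried out differently.

To pass from elliptic measure to the Green function, we note that on a boundary ball the normalized Green function has its supremum bounded above and its $L^2$ mean bounded below. A thin neighborhood of the boundary has small volume, so the function is large at some point away from the boundary.

To obtain Carleson measure estimates we integrate by parts against the Green function, as in \cite{CHMT,CHM}. In \cite{CHM} this is done with cut-offs adapted to sawtooth domains, after the trees have been refined by \cite[Lemma~3.26]{DS2} so that the Green function is also controlled near all neighboring cubes. We instead write down a cut-off, \eqref{eq:Psi}, supported where Harnack's inequality already gives this control. Lipschitz cut-offs whose gradient is estimated cone by cone appear in \cite{DFM,FP}, and the distance function that we use for this purpose is that of David and Semmes \cite{DS1}. Whitney regions, sawtooths, the refinement lemma, and the small boundary property of dyadic cubes are then not needed.

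For the converse we use the main idea of \cite{GMT}: disjoint boundary sets carrying a fixed share of elliptic measure produce oscillating solutions, which can be added with random signs (see also \cite[Theorem~1.2]{Ga}). In \cite{CHM} these solutions are supplied by \cite[Lemma~3.3]{AGMT}. We keep from that lemma the use of a ball that almost touches the boundary, but we put the pole near the touching point. The oscillating solution is then just the elliptic measure of a set. Further, in \cite{GMT,Ga,CHM} one stops at low and at high density simultaneously, and has to untangle the two kinds of cubes in order to pack them. We first iterate the low density stopping alone. The resulting elliptic measures add up to one measure of controlled mass, and a maximal function stopping as in \cite{HLMN}, applied to this sum, gives the upper bound in all the trees at once.

Section~\ref{sec:pre} contains the definitions and the classical facts that we take from the literature. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

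\section{Preliminaries}\label{sec:pre}

\subsection{Notation and dyadic grids}

We write $\delta(X)=\dist(X,\pom)$, $\Delta(x,r)=B(x,r)\cap\pom$ for $x\in\pom$, and $\sigma=\mathcal H^n|_{\pom}$. Ahlfors-David regularity (ADR) means that $\sigma(\Delta(x,r))\approx r^n$ for $x\in\pom$ and $0<r<2\diam(\pom)$. The corkscrew condition means that for $x\in\pom$ and $0<r<\diam(\pom)$ the set $B(x,r)\cap\Omega$ contains a ball of radius comparable to $r$. The matrix $A$ is real, measurable, and bounded, and $A\xi\cdot\xi\gtrsim|\xi|^2$. We put $L^\top=-\operatorname{div}(A^\top\nabla)$. Solutions are weak solutions in $W^{1,2}_{\rm loc}$. Implicit constants may depend on $n$, on the constants just mentioned, and on the constants and parameters in the condition being assumed.

We fix a dyadic grid $\D=\bigcup_k\D_k$ on $\pom$ \cite{Ch,DS1,DS2}. Each $\D_k$ is a Borel partition of $\pom$ refined by $\D_{k+1}$. There is $C_1\ge1$, depending on $n$ and ADR, such that each $Q\in\D_k$ has a center $x_Q$ with
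\[
\Delta(x_Q,C_1^{-1}\ell(Q))\subset Q\subset\Delta(x_Q,C_1\ell(Q)),\qquad \ell(Q):=2^{-k}.
\]
If $\pom$ is bounded, the grid starts with the single cube $\pom$, of length comparable to $\diam(\pom)$. Thus $\sigma(Q)\approx\ell(Q)^n$ for all $Q$. Cubes are labeled by their generation, and $Q\subset R$ means that $Q$ is $R$ or a descendant of $R$. With the normalizations of \cite{CHM}, we set
\[
\D_R=\{Q\in\D:Q\subset R\},\quad
\widetilde B_Q=B(x_Q,C_1\ell(Q)),\quad
\widetilde\Delta_Q=\widetilde B_Q\cap\pom,\quad \Xi=2C_1^2.
\]
Given $c\in(0,\frac12)$, we also set
\[
W_Q=\{X\in2\widetilde B_Q\cap\Omega:\ \delta(X)\ge c\,\ell(Q)\}.
\]

For a finite measure $\nu$ on $\pom$, let $\M\nu(x)=\sup_{r>0}\nu(\Delta(x,r))/\sigma(\Delta(x,r))$. For every $Q\in\D$,
\begin{equation}\label{eq:M}
\frac{\nu(Q)}{\sigma(Q)}\lesssim\frac{\nu(2\widetilde\Delta_Q)}{\sigma(2\widetilde\Delta_Q)}
\lesssim\Big(\fint_Q(\M\nu)^{\frac12}\,d\sigma\Big)^2\lesssim\frac{\nu(\pom)}{\sigma(Q)}.
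\end{equation}
The first two inequalities follow from ADR. The last is Kolmogorov's inequality combined with the weak type $(1,1)$ bound for $\M$.

\subsection{Corona decompositions and Carleson measure estimates}

A family $\mathcal A\subset\D$ is \emph{Carleson} if $\sum_{Q\in\mathcal A\cap\D_{Q_0}}\sigma(Q)\lesssim\sigma(Q_0)$ for all $Q_0\in\D$. A \emph{tree} (or semi-coherent family) is a family $\bS\subset\D$ that has a largest cube $\Top(\bS)$ and contains every cube lying between a member of $\bS$ and $\Top(\bS)$. A \emph{corona decomposition} is a partition of $\D$ into a family $\B$ of bad cubes and a collection of trees, such that the bad cubes and the tops of the trees form a Carleson family. From now on $\w=\w_L$ and $G=G_L$.

\begin{definition}\label{def:corona}
Each of the following properties asks for a corona decomposition in which every tree $\bS$ is assigned a cube $Q_\bS\supset\Top(\bS)$ and a pole $X_\bS\in\Omega$ with
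\[
\Lambda_\bS:=\frac{\w^{X_\bS}(Q_\bS)}{\sigma(Q_\bS)}>0.
\]
All constants are independent of $\bS$ and of $Q\in\bS$.
\begin{itemize}
\item[(i)] $\w$ \emph{admits a strong corona decomposition} if $\delta(X_\bS)\approx\ell(Q_\bS)\approx\dist(X_\bS,Q_\bS)$ and
\[
\Lambda_\bS\lesssim\frac{\w^{X_\bS}(Q)}{\sigma(Q)}\lesssim\Big(\fint_Q(\M\w^{X_\bS})^{\frac12}\,d\sigma\Big)^2\lesssim\Lambda_\bS,\qquad Q\in\bS.
\]
\item[(ii)] $\w$ \emph{admits a corona decomposition} if $\delta(X_\bS)\approx\ell(Q_\bS)\approx\dist(X_\bS,Q_\bS)$ and
\[
\Lambda_\bS\lesssim\frac{\w^{X_\bS}(Q)}{\sigma(Q)}\lesssim\frac{\w^{X_\bS}(2\widetilde\Delta_Q)}{\sigma(2\widetilde\Delta_Q)}\lesssim\Lambda_\bS,\qquad Q\in\bS.
\]
\item[(iii)] $G$ \emph{is comparable to the distance to the boundary in the corona sense} if $\delta(X_\bS)\ge4\Xi\,\ell(Q_\bS)$, $\dist(X_\bS,Q_\bS)\lesssim\ell(Q_\bS)$, and, for some $c\in(0,\frac12)$,
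\[
\sup_{X\in W_Q}\frac{G(X_\bS,X)}{\delta(X)}\approx\Lambda_\bS,\qquad Q\in\bS.
\]
\end{itemize}
\end{definition}

\begin{remark}
The requirement $\Lambda_\bS>0$ is tacit in \cite{CHM}, where one divides by $\Lambda_\bS$. It is automatic in (i). Without it, (ii) and (iii) would hold vacuously for every $L$ in the union of two balls with disjoint closures, since each pole could be put in the wrong ball.
\end{remark}

\begin{remark}\label{rem:coherent}
Nothing changes if the trees are required to be \emph{coherent}, that is, to contain all or none of the children of each of their cubes (cf.\ \cite[pp.~56--57]{DS2}). Indeed, declare $Q\in\bS\setminus\{\Top(\bS)\}$ a new top if one of its siblings is not in $\bS$. Such a sibling is a bad cube or an old top, so the new tops form a Carleson family. Assigning each cube of $\bS$ to the smallest top containing it splits $\bS$ into coherent trees, which inherit $Q_\bS$ and $X_\bS$.
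\end{remark}

\begin{definition}\label{def:CME}
$L$ \emph{satisfies partial/weak Carleson measure estimates} with parameter $\tau\in(0,\frac12)$ if there are points $P_Q\in\Omega$, $Q\in\D$, with $\delta(P_Q)\approx\ell(Q)\approx\dist(P_Q,Q)$, such that
\begin{equation}\label{eq:CME}
\sum_{Q\in\D_{Q_0}}\iint_{V_Q}|\nabla u|^2\,\delta\,dX\lesssim\sigma(Q_0)\,\|u\|_{L^\infty(\Omega)}^2,
\qquad V_Q:=B\big(P_Q,(1-\tau)\delta(P_Q)\big),
\end{equation}
for every $Q_0\in\D$ and every bounded solution of $Lu=0$ in $\Omega$.
\end{definition}

\subsection{PDE estimates}

We use the maximum principle, the inequalities of Caccioppoli and Harnack, and Moser's local bound for solutions \cite[Chapter~8]{GT}. We also use the following standard facts, for which see \cite[Section~2]{AGMT}, \cite{HK}, and \cite[Lemma~11.21]{HKM}. The objects are constructed in each component of $\Omega$, and $G(X,Y)=0$ if $X$ and $Y$ lie in different components. The constants in this subsection depend only on $n$, ADR, and ellipticity.

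\begin{itemize}
\item[(P1)] $\w^X(\pom)\le1$, and $X\mapsto\w^X(E)$ solves $Lu=0$ in $\Omega$ for every Borel set $E\subset\pom$.
\item[(P2)] $0\le G(X,Y)\lesssim|X-Y|^{1-n}$. Away from their poles, $G(\cdot,Y)$ is a solution for $L$ and $G(X,\cdot)$ is a solution for $L^\top$. Extended by zero outside $\Omega$, both are continuous and in $W^{1,2}_{\rm loc}$ away from their poles.
\item[(P3)] For $\varphi\in C_c^\infty(\ree)$ and a.e.\ $X\in\Omega\setminus\supp\varphi$,
\[
\int_{\pom}\varphi\,d\w^X=-\iint_\Omega A^\top(Y)\nabla_YG(X,Y)\cdot\nabla\varphi(Y)\,dY.
\]
\item[(P4)] (Bourgain's estimate.) There is $c_0\in(0,\frac12)$ such that $\w^X(\Delta(x,r))\ge c_0$ whenever $x\in\pom$, $0<r<\diam(\pom)$, and $X\in B(x,c_0r)\cap\Omega$.
\end{itemize}

The next lemma is the well-known part of the comparison in \cite{CFMS} that does not require connectivity.

\begin{lemma}\label{lem:CFMS}
Let $x\in\pom$, $r>0$, and $X\in\Omega\setminus B(x,4r)$. Then
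\begin{equation}\label{eq:w<G}
\w^X(\Delta(x,r))\lesssim r^{n-1}\Big(\fint_{B(x,2r)}G(X,Y)^2\,dY\Big)^{\frac12}\lesssim\Big(\frac r{|X-x|}\Big)^{n-1}.
\end{equation}
If $3r/c_0<\diam(\pom)$, then also
\begin{equation}\label{eq:G<w}
\sup_{Y\in B(x,r)}G(X,Y)\lesssim r^{1-n}\,\w^X(\Delta(x,3r/c_0)).
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi$ in (P3) with $\mathbf 1_{B(x,r)}\le\varphi\le\mathbf 1_{B(x,3r/2)}$ and $|\nabla\varphi|\lesssim1/r$. By (P2), Caccioppoli's inequality for $G(X,\cdot)$ is valid up to the boundary. This gives the first inequality in \eqref{eq:w<G} for a.e.\ $X\in\Omega$ with $|X-x|>3r$, and then for all such $X$ by continuity. The second inequality follows from (P2).

For \eqref{eq:G<w}, fix $Y\in B(x,r)\cap\Omega$ and regard both sides as functions of $X$. On $\Omega\cap\partial B(x,2r)$ we have $G(X,Y)\lesssim r^{1-n}\lesssim r^{1-n}\w^X(\Delta(x,3r/c_0))$, by (P2) and (P4). Since $G(\cdot,Y)$ tends to zero at $\pom$ and at infinity, the maximum principle extends this bound to $\Omega\setminus\overline{B(x,2r)}$.
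\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We add two conditions to the list, a normalized form of (a) and a form of (c) that makes no reference to poles.
\begin{itemize}
\item[(a$^*$)] Condition (a) holds with $Q_\bS=\Top(\bS)$ for every tree $\bS$.
\item[(e)] There are a corona decomposition and $c\in(0,\frac12)$ such that, for every tree $\bS$, some solution $g_\bS\ge0$ of $L^\top g_\bS=0$ in $\{X\in\Omega:\delta(X)<4\Xi\,\ell(\Top(\bS))\}$ satisfies
\begin{equation}\label{eq:e}
\sup_{W_Q}\frac{g_\bS}{\delta}\approx1,\qquad Q\in\bS.
\end{equation}
\end{itemize}
The scheme of the proof is
\[
\mathrm{(a^*)}\Longrightarrow\mathrm{(a)}\Longrightarrow\mathrm{(b)}\Longrightarrow\mathrm{(e)}\Longrightarrow\mathrm{(d)}\Longrightarrow\mathrm{(a^*)},
\qquad
\mathrm{(a^*)}\Longrightarrow\mathrm{(c)}\Longrightarrow\mathrm{(e)}.
\]
The implication (a$^*$)$\Rightarrow$(a) is trivial, (a)$\Rightarrow$(b) follows from \eqref{eq:M}, and for (c)$\Rightarrow$(e) one takes $g_\bS=G(X_\bS,\cdot)/\Lambda_\bS$.

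\subsection{Proof of (b)\texorpdfstring{$\Rightarrow$}{ implies }(e) and (a\texorpdfstring{$^*$}{*})\texorpdfstring{$\Rightarrow$}{ implies }(c): from elliptic measure to the Green function}

Assume (b), and let $N$ be a large integer. Declare bad the cubes in the first $N$ generations of each tree $\bS$. What is left of $\bS$ splits into the trees $\bS\cap\D_R$, with $R\in\bS$ and $\ell(R)=2^{-N}\ell(\Top(\bS))$. The new bad and top cubes lie at most $N$ generations below an old top. Hence the measures of those in $\D_{Q_0}$ add up to at most
\[
(N+1)\Big(\sigma(Q_0)+\sum_{\Top(\bS)\subset Q_0}\sigma(\Top(\bS))\Big)\lesssim_N\sigma(Q_0),
\]
and we again have a corona decomposition.

Let $Q\in\bS$ belong to one of the new trees, so that its $N$-th ancestor $\widehat Q$ is in $\bS$. Put $\rho=C_1\ell(Q)$ and $g=G(X_\bS,\cdot)/\Lambda_\bS$. Since $\delta(X_\bS)\gtrsim\ell(Q_\bS)\ge2^N\ell(Q)$, we can fix $N$, independently of $\bS$ and $Q$, so that
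\begin{equation}\label{eq:far}
\delta(X_\bS)\ge4\Xi\,\ell(Q)\ge8\rho,\qquad 6\rho/c_0<\min\{2^N\rho,\diam(\pom)\}.
\end{equation}
Then $\Delta(x_Q,6\rho/c_0)\subset2\widetilde\Delta_{\widehat Q}$. Use \eqref{eq:G<w} with $r=2\rho$ and the upper bound in (b) for $\widehat Q$. Use also \eqref{eq:w<G} with $r=\rho$ and the lower bound in (b) for $Q$. This gives
\[
\sup_{2\widetilde B_Q}g\lesssim\rho,\qquad\qquad \fint_{2\widetilde B_Q}g^2\,dX\gtrsim\rho^2.
\]
By ADR, the set $\{X\in2\widetilde B_Q:\delta(X)<c\,\ell(Q)\}$ is covered by $O(c^{-n})$ balls of radius $2c\rho$, so its volume is $O(c\rho^{n+1})$. Therefore
\[
\rho^2\le C\Big(c\,\rho^2+\sup_{W_Q}g^2\Big),
\]
with $C$ independent of $c$. Fixing $c$ small, we get $\sup_{W_Q}g\approx\rho$. Since $\delta\approx\rho$ on $W_Q$, this is \eqref{eq:e}. By \eqref{eq:far}, applied to the top of the new tree, $g$ is a solution in the required region. This proves (e).

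If we start from (a$^*$), assign to the new tree $\bS\cap\D_R$ the cube $R$ and the pole $X_\bS$. Then $\delta(X_\bS)\ge4\Xi\,\ell(R)$ and $\dist(X_\bS,R)\lesssim\ell(Q_\bS)=2^N\ell(R)$. Also $\w^{X_\bS}(R)/\sigma(R)\approx\Lambda_\bS$, because $R\in\bS$. So the estimate just proved is (c). \qed

\subsection{Proof of (e)\texorpdfstring{$\Rightarrow$}{ implies }(d): from the Green function to Carleson measure estimates}

If $Q$ belongs to a tree $\bS$, choose $P_Q\in W_Q$ with $g_\bS(P_Q)\gtrsim\delta(P_Q)$. If $Q$ is bad, let $P_Q$ be a corkscrew point for $Q$. Fix any $\tau\in(0,\frac12)$, on which constants may now depend. Let $Lu=0$ in $\Omega$ with $|u|\le1$, and put $\alpha_Q=\iint_{V_Q}|\nabla u|^2\,\delta\,dX$.

\begin{lemma}\label{lem:tree}
If $\bT$ is a finite tree with top $R$, contained in one of the trees $\bS$, then $\sum_{Q\in\bT}\alpha_Q\lesssim\sigma(R)$.
\end{lemma}

Let us first see that the lemma gives \eqref{eq:CME}. By Caccioppoli's inequality, $\alpha_Q\lesssim\sigma(Q)$ for all $Q$. Each non-empty family $\bS\cap\D_{Q_0}$ is an increasing union of finite trees with a common top. This top is $\Top(\bS)$, except possibly for the one tree to which $Q_0$ belongs, where it is $Q_0$. Hence
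\[
\sum_{Q\in\D_{Q_0}}\alpha_Q\lesssim\sum_{Q\in\B\cap\D_{Q_0}}\sigma(Q)+\sum_{\Top(\bS)\subset Q_0}\sigma(\Top(\bS))+\sigma(Q_0)\lesssim\sigma(Q_0).
\]

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Write $g=g_\bS$, $U=\bigcup_{Q\in\bT}W_Q$, and $\theta=1-\tau/2$. Define
\begin{equation}\label{eq:Psi}
\Psi(X)=\sup_{P\in U}\Big(\theta-\frac{|X-P|}{\delta(P)}\Big)_+,
\qquad \Sigma=\{0<\Psi<\theta\}.
\end{equation}
Since $\bT$ is finite, $\Psi$ is Lipschitz with compact support in $\Omega$. Clearly $\Psi=\theta$ on $U$, so $\Sigma\cap U=\emptyset$, and $\Psi\ge\tau/2$ on $V_Q$ for $Q\in\bT$. Only points $P$ with $\delta(P)\ge\delta(X)/4$ contribute to the supremum on $B_X:=B(X,\delta(X)/2)$, and $\nabla\Psi=0$ a.e.\ on level sets of $\Psi$. Thus $|\nabla\Psi|\le4\delta^{-1}\mathbf 1_\Sigma$ a.e.

If $\Psi(X)>0$, then $X\in B(P,\theta\delta(P))$ for some $P\in W_Q$ and $Q\in\bT$. For this cube,
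\begin{equation}\label{eq:supp}
\delta(X)\approx\delta(P)\approx\ell(Q),\qquad \dist(X,Q)\lesssim\ell(Q).
\end{equation}
More precisely, $\delta(X)<2\delta(P)<4C_1\ell(R)$. Since $8C_1\le4\Xi$, the function $g$ is a solution near $\supp\Psi$, in $B(P,\delta(P))$, and in $B(X,\delta(X))$. By \eqref{eq:e} and Harnack's inequality in these two balls, $g\lesssim\delta(X)$ on $\frac32B_X$. Caccioppoli's inequality for $g$ and for $u$ now gives
\begin{equation}\label{eq:h}
\iint_{B_X}\frac{h}{\delta^{n+1}}\,dY\lesssim1\quad\text{for }X\in\Sigma,\qquad\text{where } h:=|\nabla g|+g\,|\nabla u|.
\end{equation}

\smallskip
\emph{Step 1: Integration by parts.}
Test $Lu=0$ with $ug\Psi$, and $L^\top g=0$ with $\frac12u^2\Psi$. On subtracting, the terms containing $u\Psi A\nabla u\cdot\nabla g$ cancel, and we are left with
\[
\iint_\Omega(A\nabla u\cdot\nabla u)\,g\Psi\,dX
=\iint_\Omega\Big(\frac12u^2A\nabla\Psi\cdot\nabla g-ug\,A\nabla u\cdot\nabla\Psi\Big)dX.
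\]
For $Q\in\bT$, Harnack's inequality and the choice of $P_Q$ give $\delta\lesssim g\Psi$ on $V_Q$. The balls $V_Q$ have bounded overlap, because $X\in V_Q$ forces $\dist(X,Q)\lesssim\ell(Q)\approx\delta(X)$. Consequently,
\begin{equation}\label{eq:ibp}
\sum_{Q\in\bT}\alpha_Q\lesssim\iint_\Omega|\nabla u|^2g\Psi\,dX\lesssim\iint_\Sigma\frac h\delta\,dX.
\end{equation}

\smallskip
\emph{Step 2: $\Sigma$ meets each narrow cone at boundedly many scales.}
As $c<\frac12$, we can fix $\varepsilon\in(0,1)$ with $1+2\varepsilon\le\frac1{2c}$. For $y\in\pom$ let
\[
\Gamma(y)=\{X\in\Omega:|X-y|<(1+\varepsilon)\delta(X)\},\qquad
d(y)=\min_{Q\in\bT}\big(\ell(Q)+\dist(y,Q)\big).
\]
We claim that
\begin{equation}\label{eq:claim}
X\in\Sigma\cap\Gamma(y)\quad\Longrightarrow\quad\delta(X)\approx d(y)\quad\text{or}\quad\delta(X)\approx\ell(R).
\end{equation}
By \eqref{eq:supp} we have $d(y)\lesssim\delta(X)\lesssim\ell(R)$. So it suffices to rule out that $d(y)<\varepsilon\delta(X)$ and $\delta(X)\le c\,\ell(R)$ both hold. Suppose that they do, and let $Q\in\bT$ attain the minimum in $d(y)$. Since $\ell(Q)<\delta(X)/c\le\ell(R)$, there is a cube $Q'$ with $Q\subset Q'\subset R$, and hence $Q'\in\bT$, such that
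\[
\frac{\delta(X)}{2c}<\ell(Q')\le\frac{\delta(X)}c.
\]
Then $\dist(X,Q')\le|X-y|+\dist(y,Q)<(1+2\varepsilon)\delta(X)<\ell(Q')$, so $X\in2\widetilde B_{Q'}$. Thus $X\in W_{Q'}\subset U$, which contradicts $X\in\Sigma$. This proves \eqref{eq:claim}.

\smallskip
\emph{Step 3: Conclusion.}
By \eqref{eq:claim}, $\Sigma\cap\Gamma(y)$ lies in two sets of the form $\{X:|X-y|\lesssim t,\ \delta(X)\approx t\}$. It is therefore covered by a bounded number of balls $B_X$ with $X\in\Sigma$, to each of which \eqref{eq:h} applies. On the other hand, for $X\in\Sigma$ the set $\{y\in\pom:X\in\Gamma(y)\}$ contains the surface ball of radius $\varepsilon\delta(X)$ centered at a point of $\pom$ nearest to $X$. So it has measure $\gtrsim\delta(X)^n$. By \eqref{eq:supp}, it is contained in $\Delta(x_R,C\ell(R))$. Fubini's theorem yields
\[
\iint_\Sigma\frac h\delta\,dX\lesssim\int_{\Delta(x_R,C\ell(R))}\iint_{\Sigma\cap\Gamma(y)}\frac h{\delta^{n+1}}\,dX\,d\sigma(y)\lesssim\sigma(R).
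\]
Together with \eqref{eq:ibp}, this proves the lemma.
\end{proof}

Since $\tau\in(0,\frac12)$ was arbitrary, we have proved (d) and also the last assertion of Theorem~\ref{thm:main}.

\subsection{Proof of (d)\texorpdfstring{$\Rightarrow$}{ implies }(a\texorpdfstring{$^*$}{*}): from Carleson measure estimates to a strong corona decomposition}

Assume \eqref{eq:CME} for some $\tau<\tau_0$, where $\tau_0$ is specified below.

\smallskip
\emph{Step 1: The poles.}
For $R\in\D$, let $R'$ be the cube $N$ generations below $R$ that contains $x_R$. Put $Y_R=P_{R'}$ and $t_R=\delta(Y_R)$, and choose $p_R\in\pom$ with $|Y_R-p_R|=t_R$. Both $t_R$ and $|Y_R-x_R|$ are comparable to $2^{-N}\ell(R)$. So we can fix $N$, independently of $R$, such that $t_R<\diam(\pom)$ and $\Delta(p_R,t_R)\subset R$. Define
\[
Z_R=p_R+2\tau(Y_R-p_R),\qquad J_R=\Delta(p_R,3\tau t_R/c_0).
\]
Then $\delta(Z_R)=|Z_R-p_R|=2\tau t_R$, so that $\delta(Z_R)\approx\ell(R)\approx\dist(Z_R,R)$.

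If $\tau\le c_0/12$, then $J_R\subset R$, and \eqref{eq:w<G} gives $\w^{Y_R}(J_R)\le C\tau^{n-1}$, where $C$ depends only on $n$, ADR, and ellipticity. We choose $\tau_0\le c_0/12$ with $C\tau_0^{n-1}\le c_0/4$. Using also (P4), we obtain
\begin{equation}\label{eq:J}
\w^{Z_R}(J_R)\ge c_0,\qquad \w^{Y_R}(J_R)\le c_0/4.
\end{equation}

The balls of radius $\tau t_R$ centered at $Y_R$ and $Z_R$ lie in $V_{R'}$, and $\delta\ge\tau t_R$ on $V_{R'}$. Let $u$ be a solution. Apply Moser's bound in these two balls to $u$ minus its mean over $V_{R'}$, and then Poincar\'e's inequality in $V_{R'}$. This gives
\[
\sigma(R)\,|u(Z_R)-u(Y_R)|^2\lesssim\iint_{V_{R'}}|\nabla u|^2\,\delta\,dX.
\]
The map $R\mapsto R'$ is injective, so \eqref{eq:CME} implies
\begin{equation}\label{eq:osc}
\sum_{R\in\D_{Q_0}}\sigma(R)\,|u(Z_R)-u(Y_R)|^2\lesssim\sigma(Q_0)\,\|u\|^2_{L^\infty(\Omega)},\qquad Q_0\in\D.
\end{equation}

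\smallskip
\emph{Step 2: Low density.}
Let $\mu_R=\sigma(R)\,\w^{Z_R}$, and let $\LD(R)$ be the family of maximal cubes $Q\in\D_R$ with $\mu_R(Q)<\frac{c_0}2\sigma(Q)$. By \eqref{eq:J}, $R\notin\LD(R)$. Given $R_0\in\D$, let $\F(R_0)$ consist of $R_0$, the cubes of $\LD(R_0)$, the cubes of $\LD(R)$ for $R\in\LD(R_0)$, and so on.

\begin{lemma}\label{lem:LD}
The family $\F(R_0)$ is Carleson, with a constant $C_0$ independent of $R_0$.
\end{lemma}

\begin{proof}
For $R\in\F(R_0)$ let $E_R=J_R\setminus\bigcup_{Q\in\LD(R)}Q$. These sets are pairwise disjoint. Indeed, $E_R\subset R$, and any cube of $\F(R_0)$ strictly below $R$ is contained in a cube of $\LD(R)$. The cubes of $\LD(R)$ are disjoint, so their union has $\w^{Z_R}$-measure at most $c_0/2$. By \eqref{eq:J}, the solution $u_R(X):=\w^X(E_R)$ satisfies
\[
u_R(Z_R)-u_R(Y_R)\ge c_0/2-c_0/4=c_0/4.
\]
Let $\mathcal A$ be a finite subfamily of $\F(R_0)\cap\D_{Q_0}$, and let $u=\sum_{R\in\mathcal A}\pm u_R$ with independent, uniformly distributed signs. By disjointness and (P1), $|u|\le1$. For each $R\in\mathcal A$,
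\[
\mathbb E\,|u(Z_R)-u(Y_R)|^2=\sum_{Q\in\mathcal A}|u_Q(Z_R)-u_Q(Y_R)|^2\ge(c_0/4)^2.
\]
Taking expectations in \eqref{eq:osc}, we get $\sum_{R\in\mathcal A}\sigma(R)\lesssim\sigma(Q_0)$.
\end{proof}

\smallskip
\emph{Step 3: High density.}
By Lemma~\ref{lem:LD}, the measure
\[
\mu:=\sum_{R\in\F(R_0)}\mu_R
\]
has total mass at most $C_0\sigma(R_0)$. By \eqref{eq:M}, there is a constant $K$, independent of $R_0$, with $\fint_{R_0}(\M\mu)^{1/2}\,d\sigma\le K$. Let $\HD(R_0)$ be the family of maximal cubes $Q\in\D_{R_0}$ with $\fint_Q(\M\mu)^{1/2}\,d\sigma>2K$. Then $R_0\notin\HD(R_0)$ and
\begin{equation}\label{eq:half}
\sum_{Q\in\HD(R_0)}\sigma(Q)\le\tfrac12\,\sigma(R_0).
\end{equation}

The \emph{block} with root $R_0$ is the tree of all cubes in $\D_{R_0}$ that are not contained in a cube of $\HD(R_0)$. Assign each cube of the block to the smallest $R\in\F(R_0)$ containing it. This splits the block into trees, whose tops belong to $\F(R_0)$. If $Q$ is in the tree $\bS$ with top $R$, then $Q$ is contained in no cube of $\LD(R)$ or $\HD(R_0)$. Since $\mu_R\le\mu$, \eqref{eq:M} gives
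\[
\frac{c_0}2\le\frac{\mu_R(Q)}{\sigma(Q)}\lesssim\Big(\fint_Q(\M\mu_R)^{\frac12}\,d\sigma\Big)^2\le4K^2.
\]
Take $Q_\bS=R$ and $X_\bS=Z_R$. Since $c_0\le\w^{Z_R}(R)\le1$, we have $\Lambda_\bS\approx1/\sigma(R)$. Dividing the last display by $\sigma(R)$ gives the estimate required in (a$^*$).

\smallskip
\emph{Step 4: Iteration.}
It remains to fill the grid with blocks. Fix $x_0\in\pom$ and let
\[
\B=\{Q\in\D:\dist(x_0,Q)\le\ell(Q)\}.
\]
This family has boundedly many cubes in each generation, so it is Carleson. Every cube is contained in a cube of $\B$, and the ancestors of a cube of $\B$ are in $\B$. Hence $\D\setminus\B$ is the disjoint union of the families $\D_{R_0}$, where $R_0$ runs over its maximal cubes. Let $\mathcal R$ consist of these maximal cubes $R_0$, the cubes of their families $\HD(R_0)$, and so on. The blocks with roots in $\mathcal R$ partition $\D\setminus\B$, and we split each of them into trees as in Step~3.

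Let $Q_0\in\D$. Iterating \eqref{eq:half} from the maximal cubes of $\mathcal R\cap\D_{Q_0}$, we find
\[
\sum_{R_0\in\mathcal R\cap\D_{Q_0}}\sigma(R_0)\le2\,\sigma(Q_0).
\]
A block that meets $\D_{Q_0}$ either has its root in $\D_{Q_0}$ or is the one block to which $Q_0$ belongs. Lemma~\ref{lem:LD}, applied in each block, gives
\[
\sum_{\Top(\bS)\subset Q_0}\sigma(\Top(\bS))\le C_0\sum_{R_0\in\mathcal R\cap\D_{Q_0}}\sigma(R_0)+C_0\,\sigma(Q_0)\le3C_0\,\sigma(Q_0).
\]
We have thus built a corona decomposition satisfying (a$^*$), and Theorem~\ref{thm:main} is proved. \qed

\end{document}
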